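\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\def\R{{\mathbb R}}
\def\e{{\rm e}}
\def\en{{\mathsf e}}
\def\A{{\bf A}}
\def\D{{\mathcal D}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\Lop{{\mathcal L}}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}

\title{Absence of blow-up at the zeros of the potential\\ for a semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The location of singularities of the equation
\[
u_t=\Delta u+V(x)|u|^{p-1}u,\qquad V\geq 0,
\]
is studied. It is proved that an interior zero of a $C^2$ potential is never a blow-up point if $p$ is Sobolev subcritical or critical. In dimensions $n\leq 11$ this remains true for $(n-2)p<n+6$. For zeros of the type $|x|^a$, $a>0$, it is proved in all dimensions for $(n-2)p<n+2+2a$. Neither of the last two bounds can be raised. No sign, symmetry or monotonicity of the solution is assumed.

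\medskip
\noindent\emph{Keywords:} semilinear heat equation, blow-up set, degenerate potential, H\'enon equation, Rellich--Pohozaev identity
\end{abstract}

\section{Introduction}

We ask whether a solution of
\begin{equation}\label{eq}
u_t=\Delta u+V(x)|u|^{p-1}u\quad\mbox{in}\quad\Omega\times(0,T),\qquad u=0\quad\mbox{on}\quad\partial\Omega\times(0,T),
\end{equation}
can become unbounded at a point where the reaction is switched off. Here $p>1$, $T<\infty$, $\Omega$ is $\R^n$ or a smooth bounded domain, and $V\geq0$ is continuous on $\overline\Omega$ and grows at most polynomially. The relevant exponents are
\[
p_a:=\begin{cases}+\infty&\mbox{if }n\leq2,\\ \frac{n+2+2a}{n-2}&\mbox{if }n\geq3,\end{cases}\qquad a\geq 0,
\]
so that $p_0$ is the Sobolev exponent. A \emph{solution} is a function $u\in C^{2,1}(\overline\Omega\times(0,T))$ satisfying \eqref{eq}, such that $u,\nabla u,\nabla^2u,u_t$ grow at most polynomially in $x$, locally uniformly in $t\in(0,T)$. We call $x_0$ a \emph{blow-up point} if $|u(x_j,t_j)|\to\infty$ for some sequence $(x_j,t_j)\to(x_0,T)$.

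The local theory of blow-up is due to Giga and Kohn \cite{GK85,GK87,GK89} for constant $V$, and was carried over to positive potentials by Cheng and Zheng \cite{CZ}. It suggests that near a blow-up point $V|u|^{p-1}$ is of size $(T-t)^{-1}$. This does not exclude the zeros of $V$, because $u$ might make up for the smallness of $V$ by growing faster. For large $p$ that does happen.

\subsection{The examples in \cite{FT} and \cite{GS}}
\emph{Let $n\geq3$, $a>0$ and $V=|x|^a$. For $p$ in an interval to the right of $p_a$ there are positive self-similar solutions in $\R^n$ that blow up at the origin \cite{FT}. If $n=3$ and $p>p_a$, there are such solutions, no longer self-similar, in a ball \cite{GS}.}

\medskip\noindent
In the opposite direction, Filippas and Tertikas \cite{FT} exclude positive radial self-similar profiles below $p_a$. Guo, Lin and Shimojo \cite{GLS} exclude blow-up at the origin for radial solutions under further restrictions on $p$. For general potentials the best result known to us, which improves on \cite{GS}, is due to Guo and Souplet. We recall it informally.

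\subsection{The monotone case in \cite{GSo}}
\emph{Nonnegative solutions that are nondecreasing in time do not blow up at zeros of the potential, both in the Sobolev subcritical case and in the radial case.}

\medskip\noindent
Monotonicity in time is a strong assumption. To our knowledge, the question has remained open for general solutions, even for $V=|x|^2$ and $p<p_0$. A Liouville theorem for entire solutions with $V=|x|^a$ has recently been obtained in \cite{GWY}, but we shall not use results of that kind. Our answer involves the number
\[
a_*:=\frac{n(p-1)(3-p)_+}{2(p+1)}.
\]

\subsection{The Regularity Theorem}
{\it Let $u$ be a solution of \eqref{eq}, let $x_0\in\Omega$ be a zero of $V$, and let $a>0$ and $1<p<p_a$. Suppose that in a neighbourhood of $x_0$ either
\begin{enumerate}[(i)]
\item $V^{1/a}$ is Lipschitz continuous, and $a>a_*$; or
\item $V=|x-x_0|^aK(x)$, where $K$ is positive and Lipschitz continuous.
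\end{enumerate}
Then $x_0$ is not a blow-up point.

In particular, no interior zero of a $C^2$ potential is a blow-up point if $p\leq p_0$, or if $n\leq11$ and $p<p_2$. No interior zero of a Lipschitz potential is a blow-up point if $n\leq5$ and $p<p_1$.}

\medskip
By the examples above, none of the exponents $p_a$, $p_2$, $p_1$ can be replaced by a larger one. In case (i) nothing is assumed about the shape of the zero set. We note that \cite{GSo} admits more general nonlinearities, which we do not treat.

Our method comes from the work of Fabisiak and Sier\.z\k{e}ga \cite{FS} on a stationary Ornstein--Uhlenbeck equation. They leave the vector field in a Rellich--Pohozaev identity undetermined and derive it from the requirement that the identity have a sign. We do the same in space-time, with a field pointing in the direction of time. This produces a growth estimate whose constants do not depend on $V$, and that estimate is the main new ingredient.

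The other tools are known. Without weights, our two multipliers are those of Levine's concavity argument \cite{L}, and Gaussian weights in linear energy estimates are classical \cite{Ar}. Propositions \ref{P3} and \ref{P4} adapt the energy and the Pohozaev identity of \cite{GK85,GK87}; compare \cite{CZ,FT}. The passage from averages to pointwise bounds follows the usual pattern of $\ve$-regularity and doubling arguments \cite{CDZ,PQS}.

Section 2 fixes the notation and explains how the scheme of \cite{FS} is modified. In Section 3 the theorem is reduced to five propositions, which are proved in Section 4. The Discussion lists what is left open, and the Appendix contains four elementary facts.

\section{Preliminaries}

\subsection{Notational conventions}
After a translation and a parabolic dilation we may assume that $x_0=0$, $\overline B_2\subset\Omega$, $T\geq4$, and that (i) or (ii) holds on $\overline B_2$. In both cases $V^{1/a}$ is Lipschitz there, so for some $c_0>0$
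\begin{equation}\label{ell}
V=c_0\,\ell^{\,a}\ \mbox{ on }B_2,\qquad \ell\geq 0,\qquad \ell(0)=0,\qquad |\nabla\ell|\leq\tfrac12 .
\end{equation}
We put
\[
k=\frac{p-1}{2(p+1)},\qquad \kappa_p=\min\Big\{k,\frac14\Big\},\qquad \nu_a=\frac{2+a}{p-1},\qquad \gamma_a=\nu_a+1-\frac n2 .
\]
Since $1-4\kappa_p=(3-p)_+/(p+1)$, we have
\begin{equation}\label{equiv}
p<p_a\iff\gamma_a>0,\qquad\qquad a>a_*\iff\gamma_a+2n\kappa_p>\frac{p+1}{p-1}.
\end{equation}

All estimates are made relative to a terminal time $t_1<T$, at which $u$ is still smooth, and are uniform in $t_1$. We write
\[
\tau=t_1-t,\qquad \en=\frac12|\nabla u|^2-\frac{V|u|^{p+1}}{p+1},\qquad D=|\nabla u|^2+\frac{u^2}{\tau},
\]
and for $N>0$
\[
\D_N(x_1,t_1,r)=r^{-n-2N}\int_{t_1-r^2}^{t_1}\int_{B_r(x_1)}\tau^ND .
\]
The quantity $\D_N$ is unchanged by a parabolic dilation of the variables and plays the part of a mean of $u^2$ at scale $r$. Spatial integrals with no domain indicated are taken over $\Omega$.

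\subsection*{The scheme of Fabisiak and Sier\.z\k{e}ga in space-time}
In \cite{FS} an equation for $w$ with nonlinearity $|w|^{p-1}w$ is tested with
\[
\la\nabla w,\Phi\ra+\frac{1}{p+1}\,w\,\nabla\cdot\Phi .
\]
Three observations drive that argument.
\begin{itemize}
\item The integrals of $|w|^{p+1}$ cancel for every field $\Phi$.
\item The coefficient of $w^2$ is a differential expression in $\Phi$. Setting it to zero determines the field.
\item What remains is a quadratic form $\la\nabla w,\A\nabla w\ra$, and its definiteness decides the range of the theorem.
\end{itemize}

A potential spoils the first step, because the term $\la\Phi,\nabla V\ra|u|^{p+1}$ survives. Near a zero of $V$ it has no sign and need not be dominated by $V|u|^{p+1}$. There is, however, one direction in which every potential is constant, namely time. We therefore take the space-time field $\Phi=G\,\partial_t$, whose divergence is $G_t$, and test \eqref{eq} with
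\[
Gu_t+\frac1{p+1}G_tu .
\]
The potential then drops out (Proposition \ref{P1}). The conditions on the zero order term and on $\A$ become differential inequalities for $G$, which we solve in Proposition \ref{P2}.

The resulting bound is useful at scales larger than $\ell$. At smaller scales $V$ is almost constant and the Giga--Kohn energy takes over (Proposition \ref{P3}). Proposition \ref{P4} is needed only in case (ii). Proposition \ref{P5} joins the two ranges of scales.

\section{The Regularity Theorem}

We first state the five propositions on which the proof rests.

\begin{prop}\label{P1}
Let $G>0$ be smooth and have Gaussian decay in $x$, and let the derivatives of $\log G$ grow at most polynomially, all locally uniformly in $t$. Put $b=\frac1{2(p+1)}$ and
\begin{gather*}
\theta=-\frac{G_t+\Delta G}{G},\qquad
\A=-kG_t\,{\bf Id}-\frac{\nabla G\otimes\nabla G}{4G},\qquad
Z=2k\theta^2-\theta_t-\la\nabla\theta,\nabla\log G\ra,\\
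\F(t)=\int G\,\en+b\int(G_t+2\theta G)u^2 .
\end{gather*}
Then
\begin{equation}\label{id}
-\F'=\int G\Big(u_t+\frac12\la\nabla u,\nabla\log G\ra-2b\theta u\Big)^2+\int\la\nabla u,\A\nabla u\ra+b\int ZGu^2 .
\end{equation}
\end{prop}

\begin{prop}\label{P2}
Let $\gamma>0$, $\gamma+\frac n2>1$, $0<\kappa\leq\kappa_p$, $z\in\R^n$ and $0<t_0<t_1<T$. Put
\[
\xi=\frac{\kappa|x-z|^2}{\tau},\qquad G=\tau^\gamma\e^{-\xi},\qquad \B(z,t_0)=\int(1+\xi)GD\,\Big|_{t=t_0}.
\]
The following hold with constants $C$ and $Y$ depending only on $n,p,\gamma,\kappa$.
\begin{enumerate}[a)]
\item If $\gamma+2n\kappa>\frac{p+1}{p-1}$, then $\int_{t_0}^{t_1}\!\int GD/\tau\leq C\B(z,t_0)$. Moreover, if $N=\gamma+\frac n2-1$, $B_r(x_1)\subset\Omega$ and $t_0\leq t_1-r^2$, then
\begin{equation}\label{avg}
\D_N(x_1,t_1,r)\leq Cr^{-2N}\sup_{z\in B_{2r}(x_1)}\B(z,t_0).
\end{equation}
\item If $\kappa<\frac14$, then
\[
\int_{t_0}^{t_1}\!\!\int\frac{GD}\tau\leq C\B(z,t_0)+C\int_{t_0}^{t_1}\!\!\int_{\Omega\cap\{|x-z|\leq Y\sqrt\tau\}}\tau^{\gamma-2}u^2 .
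\]
\end{enumerate}
\end{prop}

\begin{prop}\label{P3}
Let $u\in C^{2,1}(\overline B_1\times[-1,0])$ solve $u_t=\Delta u+K|u|^{p-1}u$, where $K=K(x)$ is positive and Lipschitz and $|\nabla K|\leq\Lambda K$. For each $N>0$ there are $C$ and $\tau_*\in(0,\frac14]$, depending only on $n,p,N,\Lambda$, such that
\[
\frac1{|B_{\sqrt\tau}|}\int_{B_{\sqrt\tau}}u(x,-\tau)^2\,dx\leq C\,\D_N(0,0,1)\,\tau^{-\frac2{p-1}}\qquad\mbox{for }0<\tau\leq\tau_* .
\]
\end{prop}

\begin{prop}\label{P4}
Assume (ii) and $p<p_a$. There is $\ve\in(0,\min\{\gamma_a,\nu_a\})$ such that for every $Y>0$
\[
\sup_{T-1<t_1<T}\ \int_1^{t_1}\!\!\int_{\Omega\cap\{|x|\leq Y\sqrt\tau\}}\tau^{\gamma_a-\ve-2}u^2<\infty .
\]
\end{prop}

\begin{prop}\label{P5}
Assume \eqref{ell}. Suppose that for some $N>0$, $\nu<\nu_a$ and $C$ we have
\begin{equation}\label{T}
\D_N(x_1,t_1,r)\leq Cr^{-2\nu}\quad\mbox{whenever}\quad x_1\in B_1,\ \ t_1\in(T-1,T),\ \ 0<r\leq1,\ \ r\geq\ell(x_1).
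\end{equation}
Then the origin is not a blow-up point.
\end{prop}

\begin{proof}[Proof of the Regularity Theorem]
By Proposition \ref{P5} it suffices to verify \eqref{T}. Observe that for fixed $\gamma$ and $\kappa$ the quantity $\B(z,1)$ is bounded uniformly in $z\in B_3$ and $t_1\in(T-1,T)$, since it involves $u$ only at time $1$.

\subsubsection*{Case (i):}
By \eqref{equiv} we can choose $\gamma\in(0,\gamma_a)$ with $\gamma+2n\kappa_p>\frac{p+1}{p-1}$. As $\kappa_p\leq\frac14$, we also have $\gamma+\frac n2>1$. Estimate \eqref{avg} with $\kappa=\kappa_p$ and $t_0=1$ gives \eqref{T} with $\nu=N=\gamma+\frac n2-1<\nu_a$.

\subsubsection*{Case (ii):}
Take $\ve$ from Proposition \ref{P4} and put $\gamma=\gamma_a-\ve$, $\kappa=\kappa_p/4$. Then $\gamma>0$ and $\gamma+\frac n2=1+\nu_a-\ve>1$. Proposition \ref{P2}b) with $z=0$ and $t_0=1$, together with Proposition \ref{P4}, gives
\[
\int_1^{t_1}\!\!\int\tau^{\gamma-1}\e^{-\kappa|x|^2/\tau}D\leq C
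\]
uniformly in $t_1$. Let $x_1,t_1,r$ be as in \eqref{T}. There is a time $t'\in(t_1-2r^2,t_1-r^2)$ at which
\[
\int\e^{-\kappa|x|^2/\tau}D\leq Cr^{-2\gamma}.
\]

In the present case $\ell(x)\geq c|x|$, so every $z\in B_{2r}(x_1)$ satisfies $|z|\leq Cr$. Put $\tilde\xi=\kappa_p|x-z|^2/\tau$. Since $|x-z|^2\geq\frac12|x|^2-|z|^2$, at time $t'$ we have
\[
(1+\tilde\xi)\e^{-\tilde\xi}\leq2\e^{-\tilde\xi/2}\leq C\e^{-\kappa|x|^2/\tau}.
\]
Now apply \eqref{avg} with the parameters $\tilde\gamma=\frac{p+1}{p-1}$ and $\kappa_p$, starting from $t_0=t'$. For $N=\tilde\gamma+\frac n2-1$ we obtain
\[
\D_N(x_1,t_1,r)\leq Cr^{-2N+2\tilde\gamma-2\gamma}=Cr^{-2(\nu_a-\ve)},
\]
which is \eqref{T}.

\subsubsection*{Case of $C^2$ and Lipschitz potentials:}
If $V\in C^2$, then $V^{1/2}$ is Lipschitz near each interior zero by \eqref{A1}, so we may use (i) with $a=2$. If $p\leq p_0$, then $n(p-1)\leq2(p+1)$ and hence $a_*\leq(3-p)_+<2$. If $n\leq11$, then $a_*<2$ for all $p$ by \eqref{A2}. For Lipschitz $V$ take $a=1$; by \eqref{A2}, $a_*<1$ when $n\leq5$.
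\end{proof}

\section{Proofs of Propositions \ref{P1} through \ref{P5}}

\begin{proof}[Proof of Proposition \ref{P1}]
Test \eqref{eq} with $Gu_t$, and with $\Psi u$ for a weight $\Psi$. There are no boundary terms, since $u=u_t=0$ on $\partial\Omega$. We get
\begin{align}
\frac{d}{dt}\int G\,\en&=\int G_t\,\en-\int Gu_t^2-\int u_t\la\nabla u,\nabla G\ra,\tag{A}\label{eqA}\\
\frac12\frac{d}{dt}\int\Psi u^2&=\frac12\int(\Psi_t+\Delta\Psi)u^2-\int\Psi|\nabla u|^2+\int\Psi V|u|^{p+1}.\tag{B}\label{eqB}
\end{align}
For $u\in C^{2,1}$, identity \eqref{eqA} is justified by taking difference quotients in $t$ and integrating by parts before passing to the limit.

Choose $\Psi=G_t$, so that $\Psi_t+\Delta\Psi=-(\theta G)_t$. In the combination $\eqref{eqA}+2b\eqref{eqB}$ the terms containing $V$ cancel on the right-hand side. Add the identity
\[
\frac{d}{dt}\,2b\int\theta Gu^2=2b\int(\theta G)_tu^2+4b\int\theta Guu_t .
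\]
With $L=2b\theta u-\frac12\la\nabla u,\nabla\log G\ra$ and $\frac12-2b=k$, the result is
\[
\F'=-\int G(u_t-L)^2+\int GL^2+k\int G_t|\nabla u|^2+b\int(\theta G)_tu^2 .
\]
An integration by parts gives
\[
\int GL^2=\int\frac{\la\nabla u,\nabla G\ra^2}{4G}+b\int\Big(4b\theta^2G+\nabla\cdot(\theta\nabla G)\Big)u^2 .
\]
Finally, since $G_t+\Delta G=-\theta G$ and $1-4b=2k$,
\[
(\theta G)_t+\nabla\cdot(\theta\nabla G)+4b\theta^2G=G\theta_t+\la\nabla\theta,\nabla G\ra-2k\theta^2G=-ZG .
\]
This proves \eqref{id}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
We have $\xi_t=\xi/\tau$, $|\nabla\xi|^2=4\kappa\xi/\tau$ and $\Delta\xi=2n\kappa/\tau$. Therefore
\[
G_t=-\frac{\gamma+\xi}\tau G,\qquad \theta=\frac{\sigma+j\xi}\tau,\qquad\mbox{where}\quad\sigma=\gamma+2n\kappa,\quad j=1-4\kappa\geq0 .
\]
Because $\kappa\leq k$,
\begin{equation}\label{Apos}
\la\nabla u,\A\nabla u\ra\geq\big(k(\gamma+\xi)-\kappa\xi\big)\frac G\tau|\nabla u|^2\geq k\gamma\frac G\tau|\nabla u|^2 .
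\end{equation}
Next, $\tau^2\theta_t=\sigma+2j\xi$ and $\tau^2\la\nabla\theta,\nabla\log G\ra=-4\kappa j\xi$, so that
\begin{equation}\label{Z}
\tau^2Z=\sigma(2k\sigma-1)+2j(2k\sigma-1+2\kappa)\,\xi+2kj^2\xi^2 .
\end{equation}

As $V\geq0$, we have $\F(t_0)\leq C\B(z,t_0)$. Since $u$ is smooth up to the time $t_1$, we also have $\F(t)=O(\tau^{\gamma+n/2-1})\to0$ as $t\uparrow t_1$. Integrating \eqref{id} and using \eqref{Apos}, we find
\[
k\gamma\int_{t_0}^{t_1}\!\!\int\frac G\tau|\nabla u|^2+b\int_{t_0}^{t_1}\!\!\int ZGu^2\leq C\B(z,t_0).
\]

In case a) we have $2k\sigma>1$, so \eqref{Z} is at least $\sigma(2k\sigma-1)>0$. This gives the first estimate. In case b) we have $j>0$, so \eqref{Z} is bounded below and exceeds $1$ for large $\xi$. This gives b).

To obtain \eqref{avg}, integrate the first estimate of a) over $z\in B_{2r}(x_1)$. If $x\in B_r(x_1)$ and $\tau\leq r^2$, then $B_{\sqrt\tau}(x)\subset B_{2r}(x_1)$, and so $\int_{B_{2r}(x_1)}G\,dz\geq c\,\tau^{N+1}$.
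\end{proof}

\subsection{Similarity variables with a cut-off}

Propositions \ref{P3} and \ref{P4} share some preparation. Let $\alpha\geq0$, and let $u\in C^{2,1}(\overline B_1\times[-1,0])$ solve the differential equation in \eqref{eq} with $V=|x|^\alpha K$. Here $K$ is positive and Lipschitz and $|\nabla K|\leq\Lambda K$. Fix $N>0$ and write $M=\D_N(0,0,1)$. With $\tau=-t$, put
\[
y=\frac x{\sqrt\tau},\qquad s=-\log\tau,\qquad \beta=\frac{2+\alpha}{2(p-1)},\qquad w=\tau^\beta u,\qquad W=|y|^\alpha K(x),\qquad\rho=\e^{-|y|^2/4}.
\]
Then
\begin{equation}\label{w}
w_s=\Lop w-\beta w+W|w|^{p-1}w,\qquad\Lop=\rho^{-1}\nabla\cdot(\rho\nabla),
\end{equation}
and
\begin{equation}\label{W}
|W_s|\leq\tfrac12\Lambda|x|W,\qquad\la y,\nabla W\ra=\alpha W-2W_s .
\end{equation}

Let $\chi=\chi(x)$ be a smooth cut-off, equal to $1$ on $B_{1/2}$ and supported in $B_{3/4}$, and let $\varphi=\chi^2\rho$. Derivatives and integrals of functions of $(y,s)$ are taken with respect to $y$ and $s$. Define
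\begin{gather*}
I=\int w^2\varphi,\qquad H=\int(|\nabla w|^2+\beta w^2)\varphi,\qquad P=\int W|w|^{p+1}\varphi,\qquad S=\int w_s^2\varphi,\\
E=\frac H2-\frac P{p+1},\qquad R=\int_{\{\frac12\tau^{1/4}\leq|x|\leq\frac34\}}\big(|\nabla w|^2+w^2+W|w|^{p+1}\big)\rho .
\end{gather*}
Since $u$ is smooth up to $t=0$, both $I$ and $E$ are $O(\e^{-2\beta s})$ as $s\to\infty$. We use this only qualitatively.

\begin{lem}\label{L}
With constants depending only on $n,p,\alpha,N,\Lambda$, we have $\int_0^\infty\e^{2s}R\,ds\leq CM$, and for $s>0$
\begin{gather}
\int|W_s||w|^{p+1}\varphi\leq C(\e^{-s/4}P+R),\label{L1}\\
E'\leq-\tfrac12S+C(\e^{-s/4}P+R),\label{L2}\\
\int ww_s\varphi=P-H+O(R),\qquad \tfrac12I'=P-H+O(R).\label{L3}
\end{gather}
\end{lem}

\begin{proof}
Use \eqref{eqB} with $\Psi=\tau^N\zeta(x)$, where $\zeta\geq 0$ is smooth, equal to $1$ on $B_{3/4}$ and supported in $B_1$. Integrate over $(-1,0)$. The term at $t=0$ vanishes and the term at $t=-1$ has a favourable sign. Hence
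\[
\int_{-1}^0\int_{B_{3/4}}\tau^N\big(D+V|u|^{p+1}\big)\,dx\,dt\leq CM .
\]
On the set that defines $R$ we have $\rho\leq\exp(-\tau^{-1/2}/16)$. This absorbs the powers of $\tau$ arising from the change of variables, and the bound for $R$ follows.

Estimate \eqref{L1} is obtained from \eqref{W} by splitting the integral at $|x|=\frac12\tau^{1/4}$. The functions $\chi_s$, $\nabla\chi$ and $|y|\nabla\chi$ are bounded and are supported in the set that defines $R$. Testing \eqref{w} with $w_s\varphi$ therefore gives
\[
E'=-S-2\int w_s\chi\la\nabla w,\nabla\chi\ra\rho-\frac1{p+1}\int W_s|w|^{p+1}\varphi+O(R).
\]
Now \eqref{L2} follows from Young's inequality and \eqref{L1}. Testing \eqref{w} with $w\varphi$ gives \eqref{L3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Take $\alpha=0$, so that $(p-1)\beta=1$. Eliminating first $P$ and then $H$ from \eqref{L3}, we get
\begin{equation}\label{two}
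I'\geq I-2(p+1)E-CR,\qquad\qquad \frac{p-1}{p+1}P\leq\frac12I'+2E+CR .
\end{equation}

For $s_0>0$ let $\bar E=\sup_{s\geq s_0}E$, which is finite and nonnegative. Multiply the first inequality by $\e^{-s}$ and integrate up to infinity. This yields
\begin{equation}\label{I}
I(s)\leq C(\bar E+M)\qquad\mbox{for }s\geq s_0 .
\end{equation}
Multiply the second inequality by $\e^{-s/4}$, integrate the term with $I'$ by parts, and use \eqref{I}. We get
\[
\int_{s_0}^\infty\e^{-s/4}P\,ds\leq C\e^{-s_0/4}(\bar E+M).
\]
Hence, by \eqref{L2},
\[
\bar E\leq E(s_0)+C_1\e^{-s_0/4}\bar E+CM ,
\]
where the constants do not depend on $s_0$.

Fix $s_*\geq1$ with $C_1\e^{-s_*/4}\leq\frac12$. Since $\int_{s_*}^{s_*+1}H\,ds\leq CM$, there is $s_0\in[s_*,s_*+1]$ with $E(s_0)\leq CM$. For this $s_0$ we get $\bar E\leq CM$, and then $I\leq CM$ on $[s_*+1,\infty)$ by \eqref{I}. Restricting the integral $I$ to $|y|\leq1$ proves the claim with $\tau_*=\e^{-s_*-1}$.
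\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Apply the above to $u(x,t_1+t)$ with $\alpha=a$, so that $2\beta=\nu_a$. Use \eqref{avg} with $\gamma=\frac{p+1}{p-1}$, $\kappa=\kappa_p$ and $t_0=1$. It shows that, for the corresponding $N$, the number $M=\D_N(0,t_1,1)$ is bounded uniformly in $t_1\in(T-1,T)$.

Put
\[
h=n-\frac{|y|^2}2,\qquad q=\frac{h+a}{p+1},\qquad \M w=\la y,\nabla w\ra+qw,\qquad J=\int\big((1+|y|^2)|\nabla w|^2+w^2\big)\varphi .
\]
We test \eqref{w} with $\varphi\M w$. Every term in which a derivative falls on $\chi$ is $O(\e^sR)$, and we write $\approx$ for equality up to such terms. Using $\nabla\cdot(y\rho)=h\rho$, $\Lop h=-h$ and \eqref{W}, we find
\begin{align*}
\int\Lop w\,\M w\,\varphi&\approx-\int\Big(1+q-\frac h2\Big)|\nabla w|^2\varphi-\frac1{2(p+1)}\int hw^2\varphi,\\
-\beta\int w\,\M w\,\varphi&\approx\beta\int\Big(kh-\frac a{p+1}\Big)w^2\varphi,\\
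\int W|w|^{p-1}w\,\M w\,\varphi&\approx\frac2{p+1}\int W_s|w|^{p+1}\varphi .
\end{align*}
Moreover,
\[
1+q-\frac h2=\frac k2\big(4\gamma_a+|y|^2\big),\qquad \beta k-\frac1{2(p+1)}=\frac a{4(p+1)},\qquad \int hw^2\varphi\approx-2\int w\la y,\nabla w\ra\varphi .
\]
Adding up, we obtain
\begin{multline}\label{Poh}
\int\Big[(p-1)\big(4\gamma_a+|y|^2\big)|\nabla w|^2+2a\,w\la y,\nabla w\ra+4a\beta w^2\Big]\varphi\\
\approx-4(p+1)\int w_s\,\M w\,\varphi+8\int W_s|w|^{p+1}\varphi .
\end{multline}

We have $\gamma_a>0$ and $a^2<2a(2+a)=4a\beta(p-1)$. The left-hand side of \eqref{Poh} is therefore at least $cJ$. By \eqref{A3} applied to $\chi w$, we have $\int(\M w)^2\varphi\leq C(J+R)$. With \eqref{L1} and Young's inequality, \eqref{Poh} gives
\[
J\leq C\big(S+\e^{-s/4}P+\e^sR\big).
\]
Also $P\leq C(J+S+R)$ by \eqref{L3}. Hence $J+P\leq C(S+\e^sR)$ for $s\geq s_*$, where $s_*$ does not depend on $t_1$. After enlarging $s_*$, inequality \eqref{L2} becomes
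\[
E'\leq-cJ+C\e^sR\qquad\mbox{for }s\geq s_* .
\]

Since $E\leq CJ$, we can fix $\ve\in(0,\min\{1,\gamma_a,\nu_a\})$ so small that
\[
(\e^{\ve s}E)'\leq-\frac c2\,\e^{\ve s}J+C\e^{2s}R\qquad\mbox{for }s\geq s_* .
\]
We have $\e^{\ve s}E\to0$ as $s\to\infty$, because $\ve<2\beta$. The value $E(s_*)$ is bounded uniformly in $t_1$, because it involves $u$ only at a time in $[1,T-\e^{-s_*}]$. Consequently $\int_{s_*}^\infty\e^{\ve s}J\,ds\leq C$ uniformly in $t_1$.

Finally,
\[
\e^{\ve s}w^2\,dy\,ds=\tau^{\gamma_a-\ve-2}u^2\,dx\,dt .
\]
If $\tau\leq\tau_0:=\min\{\e^{-s_*},(2Y)^{-2}\}$, then $\varphi\geq\e^{-Y^2/4}$ on $\{|y|\leq Y\}$. This bounds the part of the integral in the proposition where $\tau\leq\tau_0$. In the remaining part $t\in[1,T-\tau_0]$, and there $u$ is locally bounded.
\end{proof}

\subsection{From averages to pointwise bounds}

\begin{proof}[Proof of Proposition \ref{P5}]
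Let $x_1\in B_1$, $t_1\in(T-1,T)$ and $0<r\leq1$, and write $\ell_1=\ell(x_1)\leq\frac12$. Let $m$ be the mean of $u^2$ over $B_{r/2}(x_1)\times(t_1-r^2,t_1-r^2/4)$. We claim that
\begin{equation}\label{m}
m\leq Cr^{-\frac4{p-1}}(r+\ell_1)^{\frac4{p-1}-2\nu}.
\end{equation}

If $r\geq\ell_1$, then $m\leq C\D_N(x_1,t_1,r)$ and \eqref{m} follows from \eqref{T}. Suppose that $r<\ell_1$. On $B_{\ell_1}(x_1)$ we have $\ell\geq\ell_1/2$, and hence $|\nabla V|\leq aV/\ell_1$. Proposition \ref{P3} therefore applies to $u(x_1+\ell_1x,t_1+\ell_1^2t)$ with $\Lambda=a$. For $r^2\leq\tau_*\ell_1^2$ it gives
\[
m\leq C\D_N(x_1,t_1,\ell_1)(\ell_1/r)^{\frac4{p-1}} .
\]
For $\tau_*\ell_1^2<r^2<\ell_1^2$ the same bound follows from the definition of $\D_N$. Now \eqref{T} at the scale $\ell_1$ gives \eqref{m}.

With $\delta=(p-1)(\nu_a-\nu)>0$, we can rewrite \eqref{m} as
\begin{equation}\label{small}
r^2(r+\ell_1)^a\,m^{\frac{p-1}2}\leq C(r+\ell_1)^\delta .
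\end{equation}

Suppose now that the origin is a blow-up point. Define a length $\lambda(x,t)\in(0,\infty]$ by
\[
\lambda^2\big(\lambda+\ell(x)\big)^a|u(x,t)|^{p-1}=1,
\]
with $\lambda=\infty$ where $u=0$. The function $1/\lambda$ is continuous, and it is unbounded in every neighbourhood of $(0,T)$. Fix a small $r_*\in(0,1)$ and put
\[
d(x,t)=\min\Big\{r_*-|x|,\ \sqrt{t-T+r_*^2}\Big\}.
\]
If $T'<T$ is close enough to $T$, the maximum of $d/\lambda$ over $\overline B_{r_*}\times[T-r_*^2,T']$ is at least $2$. Let it be attained at $(x_1,t_1)$. Denote the values of $\lambda,\ell,u$ at this point by $\lambda_1,\ell_1,u_1$. Then $\lambda_1\leq r_*/2$ and $\ell_1\leq r_*/2$.

On the cylinder $B_{\lambda_1}(x_1)\times(t_1-\lambda_1^2,t_1]$ we have $d\geq d(x_1,t_1)/2$, and so $\lambda\geq\lambda_1/2$. There we also have
\[
\frac{\lambda_1}2+\ell\geq\max\Big\{\frac{\lambda_1}2,\ell_1\Big\}\geq\frac{\lambda_1+\ell_1}3 .
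\]
It follows that on this cylinder
\[
|u|^{p-1}\leq4\cdot3^a|u_1|^{p-1},\qquad V|u|^{p-1}\leq4c_0\lambda_1^{-2}.
\]
Thus $U(x,t)=u(x_1+\lambda_1x,t_1+\lambda_1^2t)/u_1$ satisfies $U(0,0)=1$ and $|U|+|U_t-\Delta U|\leq C$ in $B_1\times(-1,0]$. By \eqref{A4} there is $\eta=\eta(n,p,a,c_0)\in(0,\frac12)$ such that $U\geq\frac12$ on $B_\eta\times[-\eta^2,0]$.

For $r=\eta\lambda_1$ we therefore have $m\geq u_1^2/4$. The left-hand side of \eqref{small} is then at least
\[
\eta^{2+a}\lambda_1^2(\lambda_1+\ell_1)^a\,2^{1-p}|u_1|^{p-1}=2^{1-p}\eta^{2+a},
\]
while the right-hand side is at most $Cr_*^\delta$. For small $r_*$ this is a contradiction.
\end{proof}

\section{Discussion}

The three conditions on the weight in Proposition \ref{P2}a) account for all the restrictions in case (i). Definiteness of $\A$ at the centre of the Gaussian requires $\gamma>0$, and this produces the exponent $p_a$. Definiteness far from the centre requires $\kappa\leq k$. Together with the positivity of $Z$, this produces the threshold $a_*$.

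When $3\leq p\leq p_0$ one may take $\kappa=\frac14$ and $\gamma=\frac{p+1}{p-1}-\frac n2$. Then $Z\equiv0$ by \eqref{Z}, and $\A\geq0$. This is the exact counterpart of the cancellation in \cite{FS}. It gives a monotonicity formula with the Giga--Kohn scaling that holds for every potential and in domains of any shape. When $p<3$ the heat kernel is too narrow for $\A$ to be definite, and a wider Gaussian has to be used.

We do not know whether the condition $a>a_*$ is necessary. Case (ii) shows that it is not needed for zeros of power type. For general $C^2$ potentials it leaves undecided a part of the interval $(p_0,p_2)$ when $n\geq12$. The endpoint $p=p_a$ is also not covered, since there the coercivity in \eqref{Apos} and \eqref{Poh} degenerates. Finally, we have not treated zeros on $\partial\Omega$. Proposition \ref{P2} applies up to the boundary, but Proposition \ref{P3} is an interior statement.

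\section*{Appendix}

The following facts were used above.

\begin{itemize}
\item \emph{Glaeser's inequality} \cite{Gl}. Let $V\geq0$ be of class $C^2$ on $B_{2r}$, with $V(0)=0$ and $\|\nabla^2V\|\leq L$, where $L>0$. Then
\begin{equation}\label{A1}\tag{A.1}
|\nabla V|^2\leq2LV\quad\mbox{on}\quad B_r .
\end{equation}
Indeed, $\nabla V(0)=0$, so the vector $v=-\nabla V(x)/L$ has length at most $r$ when $x\in B_r$. Taylor's formula gives $0\leq V(x+v)\leq V(x)-|\nabla V(x)|^2/(2L)$. It follows that the functions $\sqrt{V+\ve}$, $\ve>0$, are uniformly Lipschitz on $B_r$, and hence $\sqrt V$ is Lipschitz.

\item \emph{The size of $a_*$.} As a function of $p$, the threshold is largest at $p=2\sqrt2-1$. Therefore
\begin{equation}\label{A2}\tag{A.2}
a_*\leq(3-2\sqrt2)\,n<0.172\,n .
\end{equation}

\item \emph{A Gaussian Hardy inequality.} For $f\in C^1_c(\R^n)$ and $\rho=\e^{-|y|^2/4}$,
\begin{equation}\label{A3}\tag{A.3}
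\int_{\R^n}|y|^4f^2\rho\leq C(n)\int_{\R^n}\big(|y|^2|\nabla f|^2+f^2\big)\rho .
\end{equation}
To see this, integrate $f^2$ against $\nabla\cdot(|y|^2y\rho)=\big((n+2)|y|^2-\frac12|y|^4\big)\rho$, integrate by parts and use Young's inequality.

\item \emph{Interior regularity} \cite{Li}. If $U\in C^{2,1}(B_1\times(-1,0])$, then on $B_{1/2}\times[-\frac14,0]$
\begin{equation}\label{A4}\tag{A.4}
|U(x,t)-U(0,0)|\leq C(n)\big(|x|+|t|^{1/2}\big)^{1/2}\sup_{B_1\times(-1,0]}\big(|U|+|U_t-\Delta U|\big).
\end{equation}
\end{itemize}

\end{document}
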